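# Phase-Bounded Broadcast Networks: Short Proofs and the Exact Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a broadcast network, identical finite-state processes sit on the vertices of a graph and send messages to their neighbors. Guillou, Sangnier and Sznajder studied coverability when each process is limited to $k$ phases of broadcasting or receiving. They proved it undecidable for $k\ge 6$, decidable for $k=2$ and ExpSpace-complete for $k=1$. On lines, they proved it undecidable for $k\ge4$ and in P for $k\le2$. We give short proofs of all these results, in a stronger form. A reduction with five transition rules shows undecidability for every $k\ge3$, on graphs, trees and lines at once. A single argument treats $k=1$ and $k=2$. It gives the polynomial bound on lines and shows that the general problem is ExpSpace-complete for $k=2$ as well.

## 1 Introduction

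*Networks of unbounded size.* A protocol designed for any number of participants has infinitely many instances. The coverability problem asks whether, in one of them, some process can reach a given error state. Since the work of German and Sistla [7], a standard approach has been to count the processes in each state, which often leads to a vector addition system with states (VASS).

*Broadcasting over a graph.* Counting no longer suffices in the model of Delzanno, Sangnier and Zavattaro [5], where a broadcast reaches only the neighbors of the sender in a fixed but arbitrary graph. Coverability is undecidable in this model. It becomes decidable when the simple paths of the graph have bounded length [5], but its complexity is then not primitive recursive [2].

*Limiting the alternations.* Guillou, Sangnier and Sznajder [8] restrict the protocol instead, by bounding the number of its phases of broadcasts and receptions. As far as we know, theirs are the only proofs of the results quoted in the abstract. For undecidability, they first select a line in the topology, and then simulate a Minsky machine by passing pairs of messages along it. For decidability, they give three separate arguments: an abstraction of star configurations for one phase, a bound on the height of trees followed by an appeal to [5] for two phases, and a normal form for executions on lines. More recently, Delpy, Muscholl and Sutre [3] considered rendez-vous over trees, where a phase fixes whether a process talks to its parent or to its children. In that model, coverability is ExpSpace-complete for every fixed number of phases.

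*Our contributions.* We reprove the results of [8] and settle the cases left open there (Theorem 3.2). The proofs rely only on the undecidability of the halting problem and on the complexity of VASS control-state reachability.

In Section 4, each process spells out one configuration of a Turing machine, and its predecessor checks it letter by letter. No line has to be selected beforehand: we find one afterwards, by following acknowledgements backwards. In Section 5, we replace everything below a child of the root by a word that this child hears. The possible words are described by one set of states, computed as a fixpoint. What remains is a star, which is handled by a finite graph in the case of lines and by VASS in the case of trees.

Several ideas come from [8]:

- using receptions only to punish wrong guesses, telling neighbors apart by labels modulo 3, and ending with a wave of acknowledgements;
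- observing that, with two phases, the children of a non-root node stop mattering once that node has broadcast;
- the five-process algorithm for lines, the simulation of a silent center by a VASS, the reduction to trees and the lower bound.

We reprove the last two of these in the appendix. Saturating a set of states and letting processes copy one another are standard techniques in parameterized verification [4, 6].

## 2 Preliminaries

### 2.1 Networks of processes

**Definition 2.1.** A *protocol* is a tuple $P=(Q,\Sigma,q_{in},\Delta)$, where $Q$ and $\Sigma$ are finite sets of states and messages, $q_{in}\in Q$, and $\Delta$ is a set of transitions between states. Each transition is a *broadcast* $!!m$, a *reception* $?m$ (with $m\in\Sigma$), or an *internal* transition $\tau$. A *topology* is a finite undirected graph without self-loops, whose vertices are called processes.

All processes start in $q_{in}$. In each step of an execution, one process *acts* by taking an internal transition or a broadcast. If it broadcasts $m$, each of its neighbors *hears* $m$. A neighbor whose state has an outgoing transition $?m$ must take one such transition, and we say that it *receives* $m$. Any other neighbor keeps its state, and we say that it *ignores* $m$.

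A broadcast is thus never blocked. When modifying an execution, we may therefore make a process *passive* from some point on: it stops acting, and reacts to what it hears in any permitted way. A process is *silent* during a period if it does not broadcast in that period.

### 2.2 Verification problem

A state is *coverable* with a topology if some execution on that topology brings some process to it. Let $\mathcal G$ be one of the families Graphs (all topologies), Trees or Lines.

> **Cover[$\mathcal G$]**
> **Input:** a protocol $P$ and a state $q_f$.
> **Question:** is $q_f$ coverable with some topology of $\mathcal G$?

The following result of [8] is proved in Appendix A.

**Theorem 2.2.** *A state is coverable with some topology if and only if it is coverable with a tree.*

A *VASS* is a finite automaton with counters over $\mathbb N$, initially zero. A transition increments one counter, decrements one positive counter, or leaves the counters unchanged.

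**Theorem 2.3** (Lipton [9], Rackoff [10])**.** *Deciding whether a VASS can reach a given control state is ExpSpace-complete.*

## 3 Phase-Bounded Protocols

We use the definition of [8].

**Definition 3.1.** A protocol is *$k$-phase-bounded* if its states can be split into classes $Q_0,Q_1^b,Q_1^r,\dots,Q_k^b,Q_k^r$, possibly empty, such that $q_{in}\in Q_0$ and the following hold, where $Q_0^b=Q_0^r=Q_0$.

1. An internal transition stays in its class.
2. A broadcast stays in some $Q_i^b$ with $i\ge1$, or goes from $Q_i^r$ to $Q_{i+1}^b$ with $0\le i<k$.
3. A reception stays in some $Q_i^r$ with $i\ge1$, goes from $Q_i^b$ to $Q_{i+1}^r$ with $0\le i<k$, or goes from $Q_k^b$ to $Q_k^r$.

**Theorem 3.2.** *For $k$-phase-bounded protocols, the status of coverability is as follows.*

| | $k=1$ or $k=2$ | $k\ge3$ |
|---|---|---|
| Cover[Lines] | in P (Section 5.3) | undecidable (Section 4) |
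| Cover[Graphs], Cover[Trees] | ExpSpace-complete (Section 5.2) | undecidable (Section 4) |

## 4 Undecidability Results

We reduce from the halting problem for a deterministic Turing machine $M$, started on a blank two-way infinite tape with its head on cell 1. By convention, a halting configuration repeats forever.

Let $A$ consist of the tape symbols and the pairs (state, tape symbol). Write $\square$ for the blank and $\iota$ for the pair (initial state, $\square$). A letter of $A$ is *final* if it contains the halting state. Let $c_i(p)\in A$ be the content of cell $p$ after $i$ steps. From $M$ one computes the usual map $g:A^3\to A$ such that $c_{i+1}(p)=g(c_i(p-1),c_i(p),c_i(p+1))$.

We shift the $i$-th configuration by $i$ cells, and define *row* $i$ and its *windows* by
$$x_i(j)=c_i(j-i),\qquad y_i(j)=x_i(j-2)\,x_i(j-1)\,x_i(j).$$
In $i$ steps the head does not move left of cell $1-i$, so $x_i(j)=\square$ for $j\le0$. Moreover,
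$$x_0(1)\,x_0(2)\cdots=\iota\,\square\,\square\cdots\qquad\text{and}\qquad x_{i+1}(j)=g(y_i(j)).$$
The machine halts if and only if $x_N(n)$ is final for some $N,n\ge1$.

### 4.1 Spelling the rows with broadcasts

Each process guesses a row and broadcasts it letter by letter. It ignores the letters of its neighbors as long as they are correct and come at the right time. Any other letter sends it to a sink.

Row and column numbers are abbreviated by *labels* in $Z=\{0,1,2,3\}$, with the successor map
$$0^+=1,\qquad 1^+=2,\qquad 2^+=3,\qquad 3^+=1.$$
The label of $n\in\mathbb N$ is given by $\overline 0=0$ and $\overline{n+1}=\overline n^{\,+}$. For every $z\in Z$ we have $z^+\ne0$, $z^+\ne z$ and $z^{++}\ne z$.

The protocol $P_M$ has the following states: $q_{in}$, two sinks $\bot_1$ and $\bot_2$, a state $\mathsf{end}$, a state $\mathsf{ack}_r$ for each $r\in Z$, and the *working states* $(r,s,y)\in Z\times Z\times A^3$. In a working state, $r$ is a row label, $s$ is the label of the number of letters sent so far, and $y$ holds the last three of them, padded with blanks. The messages are the *letter messages* $[r,s,e]\in Z\times Z\times A$ and $\mathsf{done}_r$ for $r\in Z$.

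A working state $(r,s,y)$ *tolerates* two kinds of letter messages:

- **(a)** the message $[r^+,s,g(y)]$, which is the correct letter of the next row in the current column;
- **(b)** the messages $[r',s^+,e]$ with $(r')^+=r$, which are the letters of the previous row in the next column.

The state $q_{in}$ tolerates nothing. The transitions are as follows.

1. $q_{in}\xrightarrow{\tau}(r,0,\square\square\square)$ for every $r\in Z$.
2. $(r,s,abc)\xrightarrow{!![r,s^+,e]}(r,s^+,bce)$ for $e\in A$. If $r=0$, we require $e=\iota$ when $s=0$, and $e=\square$ otherwise.
3. The state $q_{in}$ and the working states receive every letter message that they do not tolerate. The reception leads to $\bot_1$ from $q_{in}$ and from the states with $s=0$, and to $\bot_2$ from the others.
4. $(r,s,abc)\xrightarrow{!!\mathsf{done}_r}(r,s,abc)$ if $s\ne0$ and $c$ is final.
5. $(r,s,y)\xrightarrow{?\mathsf{done}_{r^+}}\mathsf{ack}_r$ if $s\ne0$, and $\mathsf{ack}_r\xrightarrow{!!\mathsf{done}_r}\mathsf{end}$.

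The state to cover is $\mathsf{ack}_0$.

**Lemma 4.1.** *The protocol $P_M$ is $k$-phase-bounded for every $k\ge3$.*

*Proof.* Let $Q_0$ consist of $q_{in}$ and the working states with $s=0$, and let $Q_1^b$ consist of the other working states. Let $Q_1^r=\{\bot_1\}$, $Q_2^r=\{\bot_2\}\cup\{\mathsf{ack}_r\mid r\in Z\}$ and $Q_3^b=\{\mathsf{end}\}$. All other classes are empty. Each of the five rules respects Definition 3.1. ∎

### 4.2 Correctness of the reduction

**Lemma 4.2.** *If $M$ halts, then $\mathsf{ack}_0$ is coverable with a line.*

*Proof.* Let $x_N(n)$ be final, with $N,n\ge1$, and take the line $v_0,\dots,v_N$. First, each $v_i$ chooses the row label $\overline i$. Then, for $j=1,\dots,n$, the processes $v_0,\dots,v_N$ act in this order, and $v_i$ broadcasts $[\overline i,\overline j,x_i(j)]$.

At that moment $v_{i-1}$, if it exists, is in state $(\overline{i-1},\overline j,y_{i-1}(j))$ and tolerates the message by (a). The process $v_{i+1}$, if it exists, has sent $j-1$ letters and tolerates it by (b). So no process falls into a sink.

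Finally, $v_N$ broadcasts $\mathsf{done}_{\overline N}$ by rule 4. Rule 5 relays the acknowledgement along the line until $v_0$ enters $\mathsf{ack}_0$. ∎

**Lemma 4.3.** *If $\mathsf{ack}_0$ is coverable with some topology, then $M$ halts.*

*Proof.* Number the steps of a covering execution, and let $v_0$ enter $\mathsf{ack}_0$ at step $t_0$. We follow the acknowledgements backwards. Suppose that $v_i$ enters $\mathsf{ack}_{\overline i}$ at step $t_i$. It does so by receiving $\mathsf{done}_{\overline{i+1}}$ from a neighbor, which we call $v_{i+1}$.

- If $v_{i+1}$ sends this message from $\mathsf{ack}_{\overline{i+1}}$, let $t_{i+1}<t_i$ be the step at which it entered that state, and continue.
- Otherwise it uses rule 4. Set $N=i+1$ and $t_N=t_i$, and stop.

Since the step numbers decrease, the construction stops.

For each $i\le N$, the process $v_i$ is in a working state with row label $\overline i$ just before step $t_i$. Row labels never change and sinks cannot be left. Hence $v_i$ tolerated every letter message that it heard before step $t_i$.

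We show by induction on $i$ that *the letters sent by $v_i$ before step $t_i$ form a prefix of $x_i(1)x_i(2)\cdots$.* For $i=0$, this is enforced by rule 2.

Let $i<N$, and consider the steps before $t_{i+1}$, recalling that $t_{i+1}\le t_i$. Let $\alpha$ and $\beta$ count the letters sent so far by $v_i$ and $v_{i+1}$. Since $z^{++}\ne z$, a letter of $v_i$ can be tolerated by $v_{i+1}$ only through (b), and a letter of $v_{i+1}$ can be tolerated by $v_i$ only through (a). Comparing column labels, we see that

- $v_i$ can send a letter only if $\overline{\alpha+1}=\overline{\beta+1}$;
- $v_{i+1}$ can send a letter only if $\overline{\beta+1}=\overline{\alpha}$.

Since $z^+\ne z$, the second condition fails when $\alpha=\beta$, and the first fails when $\alpha=\beta+1$. The two processes therefore alternate, starting with $v_i$. When $v_{i+1}$ sends its $j$-th letter, $v_i$ has sent exactly $j$ letters, so by induction its window is $y_i(j)$. By (a), the letter is $g(y_i(j))=x_{i+1}(j)$. This completes the induction.

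By rule 4, the last letter sent by $v_N$ before step $t_N$ is final. It belongs to row $N$, so $M$ halts. ∎

Lemma 4.3 assumes nothing about the topology, so the three lemmas give the following.

**Theorem 4.4.** *For every $k\ge3$, Cover[Graphs], Cover[Trees] and Cover[Lines] are undecidable for $k$-phase-bounded protocols.*

## 5 Decidability Results for 1- and 2-Phase-Bounded Protocols

Fix a $k$-phase-bounded protocol $P$ with $k\in\{1,2\}$, and a state $q_f$. After a broadcast, the next reception leads to $Q_k^r$. This class cannot be left and allows no broadcast. We thus have the following property, which is all that we use about $P$:

> $(\star)$ A process that starts in $q_{in}$ receives no message between two of its own broadcasts.

### 5.1 From trees and lines to stars

We treat the two families together, with a parameter $d$ equal to $\infty$ for trees and to $1$ for lines. A *$d$-tree* is a finite rooted tree in which each node has at most $d$ children.

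A *source* is a process that hears nothing, and so takes only internal transitions and broadcasts. For $X\subseteq Q$, we define three sets.

- $W(X)$ is the set of words that a source can broadcast when started in a state of $X$.
- $F(X)$ is the set of interleavings of finitely many, and at most $d$, words of $W(X)$. It contains the empty word and is closed under prefixes.
- $\Phi(X)$ is the set of states that a process can reach from $q_{in}$ by taking internal transitions and hearing a word of $F(X)$.

Let $S_h$ be the set of states that the root of some $d$-tree of height at most $h$ can reach without broadcasting. Let $S=\bigcup_hS_h$, and note that $q_{in}\in S$.

**Lemma 5.1.**

1. *Let $u$ be a node with at most $d$ children, each the root of a $d$-tree of height at most $h$. Until $u$ first broadcasts, the word that it hears from its children lies in $F(S_h)$. Conversely, suitable such subtrees can deliver any word of $F(S_h)$ to a silent $u$, at any chosen moments.*
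2. *We have $S_0=\Phi(\emptyset)$, $S_{h+1}=\Phi(S_h)$ and $S=S_{|Q|}=\Phi(S)$.*

*Proof.* The roots of $d$-trees of height at most $h$ can broadcast exactly the words of $W(S_h)$. Indeed, such a root is in $S_h$ just before its first broadcast, and by $(\star)$ it moves like a source from then until its last one. Conversely, we can bring a root to any state of $S_h$ and then make all other processes passive.

While $u$ is silent, the subtrees of its children evolve in isolation, and their steps can be interleaved freely. This proves (1), and the recurrence in (2) follows. The sequence $(S_h)$ is increasing, and by the recurrence it is constant as soon as two consecutive terms agree. ∎

A *fed star* consists of a *center* adjacent to finitely many, and at most $d+1$, *leaves*. It has the usual steps and one more kind. Each leaf owns a word of $F(S)$, called its *feed*, and may at any time take a *feed step*, in which it hears the next letter of that word. Unless stated otherwise, all processes start in $q_{in}$.

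**Lemma 5.2.** *The following are equivalent.*

1. *The state $q_f$ is coverable with a tree (if $d=\infty$), or with a line (if $d=1$).*
2. *The center of some fed star can reach $q_f$.*
3. *The center of some fed star can reach $q_f$ by an execution in which no leaf takes a feed step after its first broadcast.*

*Proof.* Root the tree or line at the process that covers $q_f$, and call this process the center too. The topologies in (1) are then exactly those formed by a center with at most $d+1$ children, each the root of a $d$-tree.

Let $u$ be a neighbor of the center, in such a topology or in a fed star. A *side message* of $u$ is one that it hears from its own children, or from its feed. In either system, we modify a given execution for each $u$ that broadcasts:

- We cancel the side messages after the first broadcast of $u$. In a tree, this is done by making the proper descendants of $u$ passive.
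- We make $u$ passive after its last broadcast.

By $(\star)$, $u$ ignored all side messages between its first and last broadcasts. It therefore still broadcasts the same messages at the same moments, and the run of the center is unchanged. In particular, (2) and (3) are equivalent.

In the modified executions, $u$ hears side messages only as long as it has not broadcast. By Lemma 5.1, the possible sequences of side messages are then the same in both systems, namely the words of $F(S)$ with arbitrary timing. So a modified execution of either system can be reproduced in the other. ∎

### 5.2 Cover[Graphs] and Cover[Trees] are ExpSpace-complete

Let $d=\infty$. A VASS can maintain a *pool* of sources, with one counter per state. It creates a source by an increment, and moves a source along a transition by a decrement followed by an increment. If sources may be created at will in the states of $X$, then the words broadcast by an initially empty pool are exactly those of $F(X)$.

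By keeping the state of a listening process in the control, we can therefore test whether $q\in\Phi(X)$ with a VASS of polynomial size. By Lemma 5.1 and Theorem 2.3, the set $S$ is computable in exponential space.

A pool also describes the leaves of a fed star while the center is silent. It remains to handle the period in which the center broadcasts. By $(\star)$, the center receives nothing in that period, so leaves can be deleted or duplicated freely. One representative for each pair of start and end states is then enough.

**Definition 5.3.** Let $p,p'\in Q$ and $R\subseteq Q\times Q$. Consider the fed star with one leaf $u_{a,b}$ for each $(a,b)\in R$, started with the center in $p$ and each $u_{a,b}$ in $a$. The triple $(p,R,p')$ is a *bridge* if, for some choice of feeds, there is an execution in which the center receives nothing, and which ends with the center in $p'$ and each $u_{a,b}$ in $b$.

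**Lemma 5.4.** *Whether a triple is a bridge can be decided in exponential space.*

*Proof.* We simulate the star by a VASS of polynomial size, whose control holds the state of the center. Each of the at most $|Q|^2$ leaves has its own pool, with sources created in $S$, which generates its feed. It also has $|Q|$ further counters, among which the counter of its current state is 1 and the others are 0. The state of a leaf is read and updated by a decrement followed by an increment.

A broadcast of the center is simulated by updating the leaves one after the other. A leaf may broadcast $m$ only if the state of the center has no reception of $m$. The VASS begins by setting up the start states. It ends by checking that the center is in $p'$ and decrementing counter $b$ of each $u_{a,b}$. Theorem 2.3 then applies. ∎

For a triple $(p,R,p')$, we define a second VASS of polynomial size, $V(p,R,p')$. It has two pools, and its control holds the state of the center, initially $q_{in}$. It runs in three parts.

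1. The center takes internal transitions and hears the broadcasts of the first pool, in which sources may be created in $S$. This part may end when the center is in $p$.
2. Any number of times, the VASS picks $(a,b)\in R$, removes a source in state $a$ from the first pool, and adds one in state $b$ to the second. It then puts the center in $p'$.
3. The center takes internal transitions and hears the broadcasts of the second pool, in which no source is created. The VASS *accepts* if the center reaches $q_f$ in this part.

**Lemma 5.5.** *The center of some fed star can reach $q_f$ if and only if $V(p,R,p')$ has an accepting run for some bridge $(p,R,p')$.*

*Proof.* Suppose first that we have a bridge and an accepting run. Take one leaf for each source created in part 1. Since $S=\Phi(S)$, internal steps and feed steps bring each leaf to the state in which its source is created. The star can then imitate part 1.

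Next, replay the execution that witnesses the bridge. All leaves whose source is transferred along $(a,b)$ copy the steps and reactions of $u_{a,b}$, and the leaves that are not transferred stay passive. The center ignores each copy of a broadcast, as it ignored the original. We extend the feeds accordingly, which is allowed because $F(S)$ is closed under concatenation when $d=\infty$. Finally, the center and the transferred leaves imitate part 3.

Conversely, take an execution as in Lemma 5.2(3), and cut it into three periods. Period 2 runs from the first to the last broadcast of the center. If the center never broadcasts, periods 2 and 3 are empty. The center is silent in periods 1 and 3, and by $(\star)$ it receives nothing in period 2.

Call a leaf *early* if it broadcasts in period 1, and *late* otherwise. We reschedule each late leaf as follows.

- Its steps in period 1 are postponed to the beginning of period 2.
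- Its steps in period 3 that are taken while it has not yet broadcast are brought forward to the end of period 2. The first broadcast itself is not moved.

The moved steps are not broadcasts, so they affect no other process. They do not cross any broadcast of the center, so the run of the leaf is unchanged. The center still receives nothing in period 2.

An early leaf is in $\Phi(S)=S$ just before its first broadcast, and takes no feed step afterwards. A late leaf now stays in $q_{in}\in S$ throughout period 1, and takes all its feed steps in period 2. Hence every leaf can be viewed as a source created in $S$ during period 1, and as a source again during period 3.

Let $p$ and $p'$ be the states of the center at the beginning and end of period 2. Let $R$ be the set of the corresponding pairs of states of the leaves. Then periods 1 and 3 give an accepting run of $V(p,R,p')$.

Finally, keep one leaf for each pair of $R$ and delete the others. Period 2 remains an execution, because the center receives nothing in it. During this period, each leaf either takes no feed step or reads its feed from the beginning. So $(p,R,p')$ is a bridge. ∎

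**Theorem 5.6.** *For $k\in\{1,2\}$, Cover[Graphs] and Cover[Trees] are ExpSpace-complete for $k$-phase-bounded protocols.*

*Proof.* Compute $S$, and enumerate the triples $(p,R,p')$, each of which has polynomial size. For each one, test whether it is a bridge and whether $V(p,R,p')$ has an accepting run. This uses exponential space, and it is correct by Theorem 2.2 and Lemmas 5.2 and 5.5. The lower bound is proved in Appendix B. ∎

### 5.3 Polynomial time algorithm for Cover[Lines]

For $d=1$, a single source replaces each pool.

**Theorem 5.7.** *For $k\in\{1,2\}$, Cover[Lines] is in P for $k$-phase-bounded protocols.*

*Proof.* The set $\Phi(\emptyset)$ is obtained by following internal transitions from $q_{in}$. For nonempty $X$, the set $\Phi(X)$ is obtained by a search in the graph on $Q^2$ that records the states of a listener and of one source. By Lemma 5.1, $S$ is computable in polynomial time.

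A fed star has at most two leaves, and by adding passive leaves we may assume exactly two. The center, the two leaves and the two sources that generate their feeds form a system with $|Q|^5$ configurations. By Lemma 5.2, it suffices to search this system for a configuration with the center in $q_f$. The search starts from the configurations in which both sources are in $S$ and the other three processes are in $q_{in}$. ∎

Theorems 4.4, 5.6 and 5.7 together prove Theorem 3.2.

## A Proof of Theorem 2.2

As in [8], we unfold the topology, a technique that goes back to Angluin [1]. Suppose that an execution of $n$ steps on a topology $\Gamma$ brings a process $v_f$ to $q_f$. Let $T$ be the tree of non-backtracking walks of length at most $n$ from $v_f$, where the parent of a walk is obtained by removing its last vertex.

Call a walk a *copy* of its last vertex. Adjacent walks are copies of adjacent vertices. Moreover, a copy of $v$ of length less than $n$ is adjacent to exactly one copy of each neighbor of $v$.

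We show by induction on $t\le n$ that $T$ can reach a configuration in which every walk of length at most $n-t$ has the state that its last vertex has after $t$ steps on $\Gamma$. This holds for $t=0$.

Suppose that $v$ acts in step $t+1$. Let all copies of $v$ of length at most $n-t$ take the same transition, in any order. They are pairwise non-adjacent, so they do not disturb one another. A walk of length at most $n-t-1$ is adjacent to exactly one of them if its last vertex is a neighbor of $v$, and to none otherwise. It can therefore react as that vertex does. Longer walks react in any permitted way.

For $t=n$, the root of $T$ is in $q_f$. The converse implication is immediate. ∎

## B Proof of the lower bound in Theorem 5.6

We adapt the reduction of [8]. Take a VASS with control states $L$, initial state $\ell_0$ and target $\ell_f\ne\ell_0$. We may assume that each transition is labeled $\mathsf{inc}_x$ or $\mathsf{dec}_x$ for some counter $x$, since a transition that changes no counter can increment a fresh one instead.

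These labels are the messages of the protocol. Its states are $q_{in}$, $\mathsf{err}$, $\mathsf{off}$, the states of $L$, and a state $\mathsf{hold}_x$ for each counter $x$. Its transitions are:

- $q_{in}\xrightarrow{!!\mathsf{inc}_x}\mathsf{hold}_x\xrightarrow{!!\mathsf{dec}_x}\mathsf{off}$ for each counter $x$;
- $\ell\xrightarrow{?m}\ell'$ for each transition $(\ell,m,\ell')$ of the VASS;
- $\ell\xrightarrow{?m}\mathsf{err}$ for each $\ell\in L$ and each message $m$;
- from $q_{in}$, a copy of each reception that leaves $\ell_0$.

Take $Q_0=\{q_{in}\}$ and $Q_1^r=L\cup\{\mathsf{err}\}$, and let $Q_1^b$ consist of the remaining states. This shows that the protocol is $k$-phase-bounded for every $k\ge1$.

A run of the VASS to $\ell_f$ is simulated on a star with a silent center. Each increment of $x$ is broadcast by a fresh leaf, and each decrement by a leaf in $\mathsf{hold}_x$.

Conversely, a process that reaches $\ell_f$, in any topology, has received every message that it heard. The word of these messages labels a path from $\ell_0$ to $\ell_f$. Each neighbor broadcasts a prefix of some word $\mathsf{inc}_x\,\mathsf{dec}_x$, so no counter becomes negative along this path, and the path is a run. Hardness follows from Theorem 2.3. ∎
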